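# The order barrier for unconditionally stable ADI and splitting methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the highest order of an unconditionally stable method that treats several stiff, non-commuting operators one at a time. Suppose that all operators but one are sectorial and the remaining one is dissipative. Then there are contractive methods of every order, built only from real backward Euler solves, or only from forward exponentials. If two operators are merely dissipative, the order is at most two, whatever the weights, steps and substep solvers.

## 1. The problem and previous results

Consider
$$u'=(A_0+A_1+\dots+A_d)u$$
in a complex Hilbert space. Alternating direction (ADI), approximate factorization and splitting methods solve only with one $A_j$ at a time. Second-order methods that are stable for all step sizes and all dissipative operators go back to Peaceman–Rachford [PR] and Strang [St]. We ask: **can such a method have higher order and remain unconditionally stable when all the operators are stiff and do not commute?**

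The best previous results known to me are these.

* Sheng [Sh], Suzuki [Su] and Goldman–Kaper [GK] proved that exponential splittings with nonnegative steps and weights have order at most two. Nonnegativity is sufficient for stability but not necessary, so the question remained open.
* Schatzman [Sc] advocated positive steps with negative weights. Dia–Schatzman [DS] proved stability of fourth-order extrapolation for particular pairs of differential operators. Hundsdorfer–Verwer [HV, §IV.1.3] note that it is not precisely known for which problems such a scheme is stable.
* Duan, Quan, Yang and Zhu [DQYZ] proved stability at every order for one stiff operator plus a Lipschitz term. See also [DRS].
* Complex steps give high order [CCDV, HO]. Each operator that receives them must be sectorial, with an angle small enough for the arguments of the steps.
* High-order ADI methods have been constructed [GP, SRS, BC]. Their stability is assessed on scalar or commuting test problems, or is conditional.
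* Roberts et al. [R] showed that decoupled Runge–Kutta methods fail a component-partitioned $2\times2$ stability test. The parts in that test need not be dissipative, and even first-order splitting fails it.

Our construction uses the key idea of [DQYZ]: give every product the same total time in one operator and subtract the common flow, so that negative weights multiply only increments of the other flows. In [DQYZ] these increments are $O(\tau)$. With several stiff operators they are not, and we absorb them into the dissipation instead.

## 2. Results

For $0\le\theta\le\pi/2$, let $\mathcal A(\theta)$ be the class of generators $A$ of contraction semigroups such that $-\langle Au,u\rangle$ lies in the closed sector $|\arg z|\le\theta$ for all $u\in D(A)$. Thus $\mathcal A(0)$ consists of the nonpositive self-adjoint operators, and $\mathcal A(\pi/2)$ of all m-dissipative operators. A matrix $X$ is *dissipative* if $X+X^*\le0$.

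A **split scheme** $S(X_0,\dots,X_d)$ is a finite linear combination of finite products of factors $\phi(X_j)$, where each $\phi$ is holomorphic near the closed left half-plane. One step is
$$u_{n+1}=S(\tau A_0,\dots,\tau A_d)u_n .$$
The definition allows explicit evaluations, implicit solves, $\varphi$-functions, and exponentials with real or complex steps.

The scheme has **order $p$** if its power series in non-commuting variables agrees with $\exp(\sum X_j)$ through degree $p$. A scheme with real coefficients is of **resolvent type** if all factors have the form $(I-\gamma X_j)^{-1}$ with $\gamma>0$. It is of **exponential type** if all have the form $e^{\gamma X_j}$ with $\gamma>0$.

**Theorem 1 (every order).** Let $p,d\ge1$ and $\theta<\pi/2$. There is a scheme of resolvent type, and one of exponential type, of order $p$ such that
$$\|S(\tau A_0,\dots,\tau A_d)\|\le1$$
for all $\tau>0$, all $A_0\in\mathcal A(\pi/2)$ and all $A_1,\dots,A_d\in\mathcal A(\theta)$, on every Hilbert space.

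**Theorem 2 (barrier).** Let $S(X,Y)$ be a split scheme of order at least three. Then the spectral radius satisfies $\rho(S(X,Y))>1$ for some dissipative $X,Y\in\mathbb C^{2\times2}$.

The same holds if $S$ is an $r\times r$ matrix of split schemes such that

1. the number $1$ is an algebraically simple eigenvalue of $S(0,0)$, and
2. $SW-We^{X+Y}$ has no terms of degree $\le3$, for some column $W$ of non-commutative polynomials with $W(0,0)\ne0$.

The second form covers multistep, general linear and processed methods that satisfy condition 1, with $W$ the starting procedure. It is an analogue for splitting of Dahlquist's second barrier [D]. It also implies Sheng's theorem, since nonnegative steps and weights give a contraction.

**Corollary 3 (classification).** Fix $\theta_0,\dots,\theta_d\in[0,\pi/2]$. The supremum of the orders of split schemes that are unconditionally stable on $\prod_j\mathcal A(\theta_j)$ is
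$$\begin{cases}\infty&\text{if at most one }\theta_j\text{ equals }\pi/2,\\ 2&\text{otherwise.}\end{cases}$$
The answer is the same whether stability means $\|S\|\le1$ for all operators in these classes or only $\rho(S)\le1$ for matrices.

*Proof.* The first case is Theorem 1. In the second, keep two operators of angle $\pi/2$, set the others to zero, and apply Theorem 2. Strang splitting attains order two. ∎

To my knowledge all three statements are new. Section 5 gives consequences for convergence and instability, and Section 6 gives two explicit fourth-order schemes.

## 3. Proof of Theorem 1

Say that a bounded operator $B$ satisfies the *circle condition* $C(\eta)$ if
$$\|Bv\|^2\le-\eta\operatorname{Re}\langle Bv,v\rangle\quad\text{for all }v.$$
This is equivalent to $\|I+2B/\eta\|\le1$. Hence $\|B\|\le\eta$, and $B^*$ also satisfies $C(\eta)$. By convexity, if $B_1,\dots,B_d$ satisfy $C(\eta)$ and $\varepsilon>0$, then $\varepsilon\sum B_j$ satisfies $C(d\varepsilon\eta)$. The link between circle conditions and positive quadrature weights is due to Dahlquist and Jeltsch [DJ].

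### 3.1 Subtracting the common flow

Fix $m\ge1$ with $2m+2\ge p$, and put $N=2^m$. Let $P$ be the Taylor polynomial of $e^z$ of degree $p$. Define
$$\Phi(T,B)=\sum_{i=0}^m c_i\Big[P(2^{-i-1}B)\,T^{N/2^i}\,P(2^{-i-1}B)\Big]^{2^i},\qquad c_i=\prod_{\substack{0\le j\le m\\ j\ne i}}\frac1{1-4^{j-i}} .$$
The $c_i$ are Lagrange weights: $\sum_i c_i4^{-ik}=\delta_{k0}$ for $0\le k\le m$.

By the symmetric Baker–Campbell–Hausdorff formula,
$$\big[e^{B/2n}e^{X/n}e^{B/2n}\big]^n=e^{X+B}+\sum_{k\ge1}n^{-2k}Z_k,$$
where $Z_k$ is independent of $n$ and has only terms of degree at least $2k+1$. Hence
$$\Phi(e^{X/N},B)=e^{X+B}+\text{terms of degree}>p.\tag{1}$$

**Lemma 4.** There is $\eta_p>0$ such that $\|\Phi(T,B)\|\le1$ whenever $\|T\|\le1$ and $B$ satisfies $C(\eta_p)$.

*Proof.* Every monomial of $\Phi$ contains exactly $N$ letters $T$. Sorting by the number of letters $B$ gives
$$\Phi=T^N+\sum_{k=0}^N\omega_kT^{N-k}BT^k+\mathcal R .\tag{2}$$
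Here $\mathcal R$ is a linear combination of words $T^{N-l}BVBT^k$, where $0\le k\le l\le N$ and $V$ is a word in $T,B$. Let $\Gamma$ be the sum of the absolute values of its coefficients.

The $i$-th product contributes the trapezoidal weights of mesh $2^{-i}$ to the middle sum. So $\sum\omega_k=1$, and each $\omega_k$ is a tail $\sum_{i\ge i_0}2^{-i}c_i$ or half of one. These are Romberg's weights, which are positive [BRS]. Indeed, $c_m>0$ and
$$\frac{c_{i-1}}{c_i}=-\frac{1-4^{-i}}{4^{m-i+1}-1}\in\Big(-\frac13,0\Big),$$
so each tail, read downward from $i=m$, alternates with decreasing terms. Put $\omega=\min\omega_k>0$.

Let $B$ satisfy $C(\eta)$ with $\eta\le1$, so that $\|V\|\le1$. For unit vectors $v,w$ put $v_k=T^kv$ and $w_k=(T^*)^{N-k}w$. Define $\delta,\beta\ge0$ by
$$\delta^2=2-2\operatorname{Re}\langle T^Nv,w\rangle,\qquad \beta^2=\max_{0\le k\le N}\big(-\operatorname{Re}\langle Bv_k,v_k\rangle\big).$$
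Since $\langle v_k,w_k\rangle=\langle T^Nv,w\rangle$, we have $\|v_k-w_k\|\le\delta$ for every $k$. The circle conditions for $B$ and $B^*$ then give
$$\|Bv_k\|\le\sqrt\eta\,\beta,\qquad \|B^*w_l\|\le\sqrt\eta\,(\beta+\delta).$$
Insert these bounds into (2), writing $w_k=v_k+(w_k-v_k)$ in the middle sum:
$$\operatorname{Re}\langle\Phi v,w\rangle\le1-\tfrac12\delta^2-\omega\beta^2+\sqrt\eta\,\beta\delta+\Gamma\eta\,\beta(\beta+\delta).$$
If $\eta$ is small in terms of $\omega$ and $\Gamma$, the right side is at most $1$ for all $\beta,\delta$. ∎

### 3.2 A bounded substitute for a sectorial operator

Let $E(t)$ denote either $(I-tA)^{-1}$ or $e^{tA}$. Replacing a stiff operator by extrapolated resolvents is the idea of the TASE operators of [BFM]. We need a version that controls the numerical range of non-normal operators.

**Lemma 5.** Let $\theta<\pi/2$. There are $t_k>0$, $\ell_k\in\mathbb R$ and $\kappa>0$, depending only on $p$ and $\theta$, such that
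$$G(A)=\sum_{k=0}^{p-1}\ell_k\frac{E(t_k)-I}{t_k}$$
satisfies $C(\kappa)$ for every $A\in\mathcal A(\theta)$, and $G(z)=z+O(z^{p+1})$.

*Proof.* Put $F_v(t)=\langle(I-E(t))v,v\rangle$ and $a(u)=-\operatorname{Re}\langle Au,u\rangle$. We use two standard facts [K, §VI.1 and Theorem IX.1.24]:

* $|\langle Au,u'\rangle|\le M\sqrt{a(u)a(u')}$ on $D(A)$, with $M=1+\tan\theta$.
* $e^{tA}$ is holomorphic and contractive for $|\arg t|<\pi/2-\theta$.

Expanding the square gives
$$2\operatorname{Re}F_v(t)=\|v\|^2-\|E(t)v\|^2+\|v-E(t)v\|^2,\tag{3}$$
and the same identity holds with $E(t)^*$. In particular,
$$\|v-E(t)v\|^2\le2\operatorname{Re}F_v(t),\qquad \|v-E(t)^*v\|^2\le2\operatorname{Re}F_v(t).\tag{4}$$
We claim that
$$|F_v(t)|\le C_\theta\,t\operatorname{Re}F_v(1)\qquad(t\ge1).\tag{5}$$
By density we may assume $v\in D(A)$.

*(a) For $u\in D(A)$ we have $|F_u(t)|\le M^2t\,a(u)$.*

For resolvents, put $u'=E(t)u$. Then $u-u'=-tAu'$, so
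$$\operatorname{Re}F_u(t)=\|u-u'\|^2+t\,a(u')\tag{6}$$
and $|F_u(t)|\le M\sqrt{t\,a(u)}\sqrt{t\,a(u')}$.

For exponentials,
$$|F_u(t)|\le\int_0^t|\langle AE(s)u,u\rangle|\,ds\le M\sqrt{t\,a(u)}\Big(\int_0^ta(E(s)u)\,ds\Big)^{1/2},$$
and by (3),
$$\int_0^ta(E(s)u)\,ds=\tfrac12\big(\|u\|^2-\|E(t)u\|^2\big)\le\operatorname{Re}F_u(t).\tag{7}$$
In both cases $|F_u(t)|\le M\sqrt{t\,a(u)\,|F_u(t)|}$, which proves (a).

*(b) There is $u\in D(A)$ with $\|v-u\|^2+a(u)\le C'_\theta\operatorname{Re}F_v(1)$.*

For resolvents, take $u=E(1)v$ and use (6). For exponentials, (7) gives $s\in[\frac12,1]$ such that $u=E(s)v$ has $a(u)\le2\operatorname{Re}F_v(1)$. The function $\operatorname{Re}F_v$ is nonnegative and harmonic in the sector of holomorphy. By (4) and Harnack's inequality,
$$\|v-u\|^2\le2\operatorname{Re}F_v(s)\le C''_\theta\operatorname{Re}F_v(1).$$
This proves (b).

Now expand $F_v$ with $v=u+(v-u)$, and apply (4) to $u$:
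$$|F_v(t)|\le\big(|F_u(t)|^{1/2}+\sqrt2\,\|v-u\|\big)^2 .$$
Together with (a) and (b), this proves (5).

Take $t_0=1$ and $t_k=kL$ for $1\le k<p$, where $L>1$. Let $\ell_k=\prod_{j\ne k}t_j/(t_j-t_k)$. Then $\sum_k\ell_kt_k^i=\delta_{i0}$ for $0\le i<p$, so $G(z)=z+O(z^{p+1})$.

As $L\to\infty$, we have $\ell_0\to1$ and $\ell_k\to0$ for $k\ge1$. Fix $L$ with $\ell_0-C_\theta\sum_{k\ge1}|\ell_k|\ge\frac12$. By (4) and (5),
$$-\operatorname{Re}\langle G(A)v,v\rangle\ge\tfrac12\operatorname{Re}F_v(1),\qquad \|G(A)v\|^2\le2C_\theta\Big(\sum|\ell_k|\Big)^2\operatorname{Re}F_v(1).$$
So $\kappa=4C_\theta(\sum|\ell_k|)^2$ works. ∎

### 3.3 A resolvent substitute for the common flow

**Lemma 6.** There is a real polynomial $Q$ with $|Q|\le1$ on the unit disc and $Q\big(\frac{1+z}{1-z}\big)=e^z+O(z^{p+1})$.

*Proof.* Choose $n$ with $2n>p$. Let $R=U/V$ be the Padé approximant of $e^z$ with $\deg U=n-1$ and $\deg V=n$. It satisfies $R=e^z+O(z^{2n})$ and has no poles in the closed left half-plane (Ehle's theorem, [HW, §IV.4]).

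The polynomial $|V(i\xi)|^2-|U(i\xi)|^2$ has degree $2n$, has positive leading coefficient, and is $O(\xi^{2n})$ at zero. It is therefore a positive multiple of $\xi^{2n}$.

Regard $R$ as a function of $w=(1+z)/(1-z)$. It is holomorphic near the closed unit disc. On the circle $|1-w|^2=4\xi^2/(1+\xi^2)$, so there $1-|R|\ge c|1-w|^{2n}$ for some $c>0$.

Write $R=Q_0(w)+(1-w)^{2n}g(w)$, where $Q_0$ is the Taylor polynomial of degree $2n-1$ at $w=1$. Let $g_1$ be a Taylor polynomial of $g$ at $0$ with $|g-g_1|\le c$ on the closed disc. Then $Q=Q_0+(1-w)^{2n}g_1$ has the required order and real coefficients. It is bounded by $1$ on the circle, hence on the disc. ∎

### 3.4 The schemes

Put $\varepsilon=\eta_p/(d\kappa)$ and define $S=\Phi(T,B)$, where
$$B=\varepsilon\sum_{j=1}^dG(X_j/\varepsilon),\qquad T=e^{X_0/N}\quad\text{or}\quad T=Q\big(2(I-X_0/N)^{-1}-I\big).$$
Use exponentials in $G$ in the first case and resolvents in the second. Then $S$ has the required type. Through degree $p$, $B$ agrees with $\sum_{j\ge1}X_j$ and $T$ agrees with $e^{X_0/N}$. By (1), $S$ has order $p$.

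Now let $X_j=\tau A_j$. The classes $\mathcal A(\theta)$ are invariant under positive scaling, so $B$ satisfies $C(\eta_p)$ by Lemma 5. The Cayley transform of an m-dissipative operator is a contraction, so von Neumann's inequality gives $\|T\|\le1$ in the resolvent case too. Lemma 4 gives $\|S\|\le1$. ∎

## 4. Proof of Theorem 2

We prove the matrix form; the first statement is the case $r=1$, $W=1$. Suppose, for a contradiction, that $\rho(S(X,Y))\le1$ for all dissipative $2\times2$ matrices.

Steps 1 and 2 show that stability and third order force the scheme to stay accurate when $X$ and $Y$ are large but nearly cancel. Step 3 shows that finitely many factors cannot achieve this.

Let $\mathbb H$ be the open left half-plane. Let $\Omega\supset\overline{\mathbb H}$ be an open set on which all factors are holomorphic. For scalar arguments put
$$\chi(\lambda;x,y)=\det(\lambda-S(x,y)),\qquad f(x,y)=\chi(1;x,y),\qquad \nu(\zeta)=e^\zeta\,\partial_\lambda\chi(e^\zeta;0,\zeta).$$
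Condition 1 says that $\nu_0:=\nu(0)\ne0$. Condition 2 gives
$$\chi(e^{a+b};a,b)=O(|a|^4+|b|^4).\tag{8}$$
Consequently
$$f(x,y)=-\nu_0(x+y)+O(|x|^2+|y|^2).\tag{9}$$
By stability, $\chi(1+1/n;\cdot,\cdot)$ has no zeros in $\mathbb H^2$. By Hurwitz's theorem and (9), neither does $f$.

### Step 1. Two coefficients vanish identically

Let
$$X=\begin{pmatrix}0&u\\u&x\end{pmatrix},\qquad Y=\begin{pmatrix}\zeta&-u\\-u&y\end{pmatrix},\qquad D=\det\big(e^\zeta-S(X,Y)\big).$$
Then $X+Y=\operatorname{diag}(\zeta,x+y)$. Both matrices are dissipative if $u,\zeta\in i\mathbb R$ and $x,y\in\mathbb H$.

Conjugation by $\operatorname{diag}(1,-1)$ shows that $D$ is even in $u$. At $u=0$ it equals $\chi(e^\zeta;0,\zeta)\chi(e^\zeta;x,y)$, which is $O(\zeta^4)$ by (8). Therefore
$$D=u^2\big(n_0(x,y)+\zeta\,n_1(x,y)\big)+O(|u|^4+|\zeta|^4),\tag{10}$$
with $n_0,n_1$ holomorphic on $\Omega^2$. We show that $n_0=n_1=0$ on $\mathbb H^2$.

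First let $u,\zeta,x,y$ all be $O(h)$, with $h\to0$. The vectors $W(X,Y)e_1$ and $W(X,Y)e_2$ in $\mathbb C^{2r}$ are independent at $h=0$. Complete them to a basis by fixed vectors. By condition 2, the matrix $e^\zeta-S(X,Y)$ maps the first to $O(h^4)$ and the second to $O(h)$. Hence $D=O(h^5)$. It follows that $n_0$ vanishes to order at least three at the origin, and $n_1$ to order at least two.

The functions $q_j=n_j/(\nu_0f)$ are holomorphic on $\mathbb H^2$. By (9), as $t\downarrow0$,
$$q_0(-t,-t)=O(t^2),\qquad q_1(-t,-t)=O(t).\tag{11}$$

Now fix any $(x,y)\in\mathbb H^2$. At $u=\zeta=0$, the characteristic polynomial of $S(X,Y)$ has the simple root $1$, with derivative $\nu_0f(x,y)$ there. For small $u,\zeta$, the nearby eigenvalue $\Lambda$ therefore satisfies
$$1-e^{-\zeta}\Lambda=\frac{D}{\nu_0f(x,y)}\,(1+o(1)).\tag{12}$$
If $u$ and $\zeta$ are imaginary, the left side has nonnegative real part, by stability.

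Take $\zeta=0$ and $u=i\epsilon$, with $\epsilon\downarrow0$. Then (10) and (12) give $\operatorname{Re}q_0\le0$ on $\mathbb H^2$. So $\psi(t)=-\operatorname{Re}q_0(-t,-t)$ is nonnegative and harmonic for $\operatorname{Re}t>0$. Harnack's inequality gives $\psi(t)\ge t\,\psi(1)$ for $0<t\le1$, and (11) forces $\psi(1)=0$. By the maximum principle $q_0$ is constant on $\mathbb H^2$, and by (11) it is zero.

Next take $u=i\epsilon$ and $\zeta=\pm i\epsilon$. The right side of (12) is now $\mp i\epsilon^3q_1+o(\epsilon^3)$. Both signs are allowed, so $q_1$ is real on $\mathbb H^2$. It is therefore constant, and by (11) it is zero.

### Step 2. Consequences on the line $x+y=0$

For $t\in\mathbb C$ let $R_t=\begin{pmatrix}\cos t&-\sin t\\ \sin t&\cos t\end{pmatrix}$. The following determinant is even in $t$, so
$$\det\Big(\lambda-S\big(\operatorname{diag}(a,x),\,R_t\operatorname{diag}(b,y)R_{-t}\big)\Big)=\chi(\lambda;a,b)\,\chi(\lambda;x,y)+t^2K(\lambda;a,b,x,y)+O(t^4),\tag{13}$$
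with $K$ holomorphic on $\mathbb C\times\Omega^4$.

Fix $(x,y)\in\mathbb H^2$. For small $u,\zeta$, the symmetric matrices of Step 1 are diagonalized by complex rotations:
$$X=R_\alpha\operatorname{diag}(a,x-a)R_{-\alpha},\qquad Y=R_\beta\operatorname{diag}(b,y+\zeta-b)R_{-\beta}.$$
Here $\tan2\alpha=-2u/x$ and $\tan2\beta=2u/(y-\zeta)$, with $\alpha,\beta$ small. Thus
$$a=-\frac{u^2}{x}+O(u^4),\qquad b=\zeta-\frac{u^2}{y-\zeta}+O(u^4),\qquad \beta-\alpha=\mu u+O(u^3),$$
where
$$\mu=\frac1x+\frac1{y-\zeta}=\frac{x+y-\zeta}{x(y-\zeta)} .$$

Differentiating (8) shows that, at $(e^\zeta;0,\zeta)$, the derivatives of $\chi$ in its second and third arguments both equal $-\nu(\zeta)+O(\zeta^3)$. The value of $\chi$ there is $O(\zeta^4)$. Conjugate both matrices by $R_{-\alpha}$ and apply (13) with $t=\beta-\alpha$. The coefficient of $u^2$ in $D$ is then
$$\mu\,\nu(\zeta)\,\chi(e^\zeta;x,y)+\mu^2K(e^\zeta;0,\zeta,x,y)+O(\zeta^3).$$
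By Step 1 this is $O(\zeta^2)$. Since $\mu\ne0$ at $\zeta=0$, we obtain
$$x(y-\zeta)\,\nu(\zeta)\,\chi(e^\zeta;x,y)+(x+y-\zeta)\,K(e^\zeta;0,\zeta,x,y)=O(\zeta^2).$$

The coefficients of $\zeta^0$ and $\zeta^1$ on the left are continuous on $\Omega^2$ and vanish on $\mathbb H^2$. So they vanish at $x=i\xi$, $y=-i\xi$, for every $\xi>0$. With $g(\xi)=\partial_\lambda\chi(1;i\xi,-i\xi)$, this says
$$\chi(1;i\xi,-i\xi)=0,\qquad K(1;0,0,i\xi,-i\xi)=\xi^2\nu_0\,g(\xi).\tag{14}$$

### Step 3. A Bernstein-type inequality

Let $J$ be the largest number of $Y$-factors in any product occurring in $S$. The function $g$ is real-analytic on $\mathbb R$, and $g(0)=\nu_0\ne0$. We may therefore fix $\xi>2J$ with $g(\xi)\ne0$. Put
$$M(t)=S\big(\operatorname{diag}(0,i\xi),\,R_t\operatorname{diag}(0,-i\xi)R_{-t}\big).$$
By (13) and (14),
$$\det(1+w-M(t))=\nu_0\,g(\xi)\,(w^2+\xi^2t^2)+O(|w|^3+|t|^3).$$
Set $t=is$ and $w=sv$, divide by $s^2$, and let $s\downarrow0$. The limit is $\nu_0g(\xi)(v^2-\xi^2)$. By Hurwitz's theorem,
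$$\rho(M(is))\ge1+\xi s+o(s).\tag{15}$$

On the other hand, $\phi(R_tY_0R_{-t})=R_t\phi(Y_0)R_{-t}$ is a trigonometric polynomial of degree at most two. Hence $e^{2iJt}M(t)=\Pi(e^{it})$ for a matrix polynomial $\Pi$.

For real $t$, both arguments of $S$ are skew-Hermitian, so $\rho(\Pi)\le1$ on the unit circle. Thus $|\operatorname{tr}\Pi^n|\le2r$ on the circle for every $n$, and by the maximum principle also in the disc. Since $\rho(\Pi)=\limsup_n|\operatorname{tr}\Pi^n|^{1/n}$, we get $\rho(\Pi)\le1$ in the disc. Therefore
$$\rho(M(is))\le e^{2Js}\qquad(s>0).$$
Together with (15), this gives $\xi\le2J$, a contradiction. ∎

## 5. Convergence and instability

Write $|v|_k=\sum\|A_{j_1}\cdots A_{j_k}v\|$, summed over all words of length $k$.

**Corollary 7.** In the setting of Theorem 1, let $u\in C^{p+1}$ be a solution with $u^{(k)}=(\sum A_j)^ku$ for $k\le p+1$. Assume that $u(t)$ lies in the domain of all words of length $p+1$. If $u_0=u(0)$, then
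$$\|u_n-u(n\tau)\|\le C\,(n\tau)\,\tau^p\sup_{0\le t\le n\tau}|u(t)|_{p+1},$$
where $C$ depends only on $p,d,\theta$.

*Proof.* Each factor $\phi(\tau A_j)$ is a contraction. Applied to $v$, it differs from its Taylor polynomial of degree $q$ by at most $C\tau^{q+1}\|A_j^{q+1}v\|$. Expand the factors of each product from right to left, up to total degree $p$. Every remainder is then multiplied only by contractions. By the order conditions and Taylor's formula for $u$, the local error is at most $C\tau^{p+1}\sup|u|_{p+1}$. Since $\|S\|\le1$, the global error is at most the sum of the local errors. ∎

**Corollary 8.** Let $S(X,Y)$ be of resolvent or exponential type and of order at least three. There are Hermitian $2\times2$ matrices $H_1,H_2$ and $\rho_0>1$ such that, on $L^2(\mathbb R^2;\mathbb C^2)$,
$$\|S(\tau H_1\partial_x,\tau H_2\partial_y)^n\|\ge\rho_0^{\,n}\qquad\text{for all }\tau>0,\ n\ge1.$$
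So the scheme is unstable, at every step size, for some symmetric hyperbolic system.

*Proof.* Take $X,Y$ from Theorem 2. Split them into skew-Hermitian and Hermitian parts, $X=X_s+X_h$ and $Y=Y_s+Y_h$. The function
$$z\mapsto S(X_s+zX_h,\,Y_s+zY_h)$$
is bounded and holomorphic on $\operatorname{Re}z\ge0$. If its spectral radius were at most $1$ on $i\mathbb R$, the Phragmén–Lindelöf principle, applied to traces of powers, would give the same bound at $z=1$. Hence $\rho_0=\rho(S(iH_1,iH_2))>1$ for some Hermitian $H_1,H_2$. The Fourier symbol of the scheme is continuous and equals $S(iH_1,iH_2)$ at the frequency $(1/\tau,1/\tau)$. ∎

## 6. Two explicit fourth-order schemes

The constants in Section 3 are not optimized, and the error constants may be large. For self-adjoint parts we can be explicit.

**Proposition 9.** Let $A_0\in\mathcal A(\pi/2)$ and $A_1,\dots,A_d\in\mathcal A(0)$. Let $T$ be $e^{\tau A_0/2}$, or its fourth-order substitute from Lemma 6, and let
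$$B=-\frac1{2d}\sum_{j=1}^d\sum_{k=1}^4\big(I-(I-2d\tau A_j)^{-1}\big)^k .$$
Then Lawson's integrating-factor Runge–Kutta step
$$k_1=Bv,\quad k_2=BT(v+\tfrac12k_1),\quad k_3=B(Tv+\tfrac12k_2),\quad k_4=BT(Tv+k_3),$$
$$v^+=T^2v+\tfrac16\big(T^2k_1+2Tk_2+2Tk_3+k_4\big)$$
has order four, and $\|v^+\|\le\|v\|$ for all $\tau>0$.

*Proof.* The inner sum is of singly-TASE form (see [CMR]). If $s=1-(1-z)^{-1}$, then $z=-\sum_{k\ge1}s^k$. So $B$ agrees with $\tau\sum_{j\ge1}A_j$ through degree four, which gives the order. Also $-2I\le B\le0$, so $B$ satisfies $C(2)$.

Replace $T$ by its Sz.-Nagy unitary dilation and extend $B$ by zero. Every word in $T,B$ compresses to the original word, so we may assume that $T$ is unitary. Then $T^{-2}v^+$ is a classical fourth-order Runge–Kutta step whose stage operators are unitary conjugates of $B$. Its stages $y_i$ and slopes $l_i$ satisfy $2\operatorname{Re}\langle l_i,y_i\rangle\le-\|l_i\|^2$. Expanding the square, as in [DJ], gives
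$$\|v^+\|^2-\|v\|^2\le-\frac16\sum_{i=1}^3\|l_i+l_{i+1}\|^2+\frac1{36}\Big\|\sum_{i=1}^3(l_i+l_{i+1})\Big\|^2\le0.\qquad∎$$

The classical extrapolated Strang formula is unstable for some hyperbolic systems, by Corollary 8. For self-adjoint pairs it is always stable, with no commutator estimates of the kind used in [DS].

**Proposition 10.** Let $A_0,A_1\in\mathcal A(0)$ and $S_2(\tau)=e^{\tau A_0/2}e^{\tau A_1}e^{\tau A_0/2}$. Then for all $\tau>0$,
$$-\tfrac13I\le\tfrac43S_2(\tau/2)^2-\tfrac13S_2(\tau)\le I .$$

*Proof.* The lower bound is clear. Put $a=e^{\tau A_0/4}$ and $b=e^{\tau A_1/2}$. For a unit vector $v$, the upper bound reads
$$1-\|ba^2v\|^2\le4\big(1-\|abav\|^2\big).$$
Let $D_a=(I-a^2)^{1/2}$ and $D_b=(I-b^2)^{1/2}$, and put $\alpha=\|D_av\|$ and $\beta=\|D_bav\|$. Then $1-\|abav\|^2\ge\alpha^2+\beta^2$. Since $(I-a)^2\le I-a^2$, we have $\|a^2v-av\|\le\alpha$. Hence
$$1-\|ba^2v\|^2=\alpha^2+\|D_aav\|^2+\|D_ba^2v\|^2\le2\alpha^2+(\alpha+\beta)^2\le4(\alpha^2+\beta^2).\qquad∎$$

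**Scope.** Theorem 1 concerns linear autonomous problems in Hilbert space. Condition 1 of Theorem 2 excludes methods that carry several independent copies of the solution, such as those of [SRS], or extrapolation of separate runs at the final time. The barrier also does not apply to methods meant only for skew-adjoint operators, where backward steps are harmless.
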